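\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title[Pack Moderates, Pack Opponents, or Mix?]{When Should a Gerrymanderer Pack Moderates, Pack Opponents, or Mix?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin and Wolitzky show that a mixed plan, \emph{Y-districting}, can be optimal for a partisan gerrymanderer only if the ratio $\gamma$ of idiosyncratic to aggregate uncertainty lies in $(1,\gamma^*]$, where $\gamma^*=\sqrt{1+\sqrt3}$. On numerical evidence, they conjecture that moderates are packed below this range, that Y-districting is optimal within it, and that opponents are packed above it. We resolve this conjecture for normal shocks. The first claim holds for every distribution of voter types. The second holds for every symmetric type density that falls off at least as fast as the taste shock density, so the necessary condition has an exact converse. The third holds for uniform types, and for arbitrary types once $\gamma$ exceeds an explicit bound. However, the second claim fails just below $\gamma^*$ for uniform types, and the third fails just above $\gamma^*$ for the densities in our converse.

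\medskip\noindent\emph{JEL Classification:} C78, D72, D82
\end{abstract}
\maketitle

\section{Introduction}

A party that controls redistricting must decide which voters to give up on. The traditional answer is its strongest opponents. Friedman and Holden (2008) argue instead for matching strong opponents with strong supporters, which leaves moderates in the weakest districts. The answer bears on whether legal limits on districting restrain a gerrymanderer (Cox and Holden, 2011).

Kolotilin and Wolitzky (2023, 2026; henceforth KW) nest both answers in one model. They distinguish \emph{pack-moderates-and-pair} (PMP), \emph{pack-opponents-and-pair} (POP), and \emph{Y-districting}, under which moderate opponents are sometimes packed and sometimes paired. Let $\gamma$ be the ratio of the standard deviations of idiosyncratic and aggregate shocks. KW's key result is that Y-districting can be optimal only if $1<\gamma\le\gamma^*:=\sqrt{1+\sqrt3}\approx1.65$. Computations with normal shocks and uniform types lead them to a heuristic classification:
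\begin{itemize}
\item[(C1)] PMP is optimal if $\gamma\le1$.
\item[(C2)] Y-districting is optimal if $1<\gamma<\gamma^*$.
\item[(C3)] POP is optimal if $\gamma\ge\gamma^*$.
\end{itemize}

This paper supplies the missing sufficient conditions for normal shocks. We prove (C1) for every electorate. We prove (C2), including the endpoint $\gamma^*$, for \emph{bell-shaped} electorates, whose density is symmetric and falls off at least as fast as the taste shock density. We prove (C3) for uniform electorates, and we show that POP is exactly optimal for every electorate above an explicit value of $\gamma$.

The classes in (C2) and (C3) differ for a reason. With uniform types, POP is already optimal slightly below $\gamma^*$. So in KW's own example (C2) is not exact, in line with their description of it as approximate. With bell-shaped types, optimal plans slightly above $\gamma^*$ take none of the three forms.

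The intuition is that the option to pack an opponent caps the shadow price of votes in each paired district. The districts at which the cap binds form a curve that does not depend on the electorate. Y-districting follows this curve, which requires enough opponents to fill its districts. Near the center, the required share of opponents is $(\gamma^2-1)^2/3$, which rises from $0$ to $1$ as $\gamma$ goes from $1$ to $\gamma^*$. Farther out, a uniform electorate can run short of opponents, and the shortage spreads back to the center.

\subsection{Related Literature}
The model descends from Owen and Grofman (1988), Friedman and Holden (2008), and Gul and Pesendorfer (2010). The published version of KW renames the plans, proves that pack-and-pair districting is optimal when idiosyncratic uncertainty is the larger of the two, and studies the limits where one kind of uncertainty dominates. Our question is which pack-and-pair plan is optimal at a given $\gamma$, and we know of no earlier proof of (C1), (C2), or (C3). We cite KW's results by their 2023 numbering.

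We rely on the duality theorem of Kolotilin, Corrao, and Wolitzky (2023), who also derive differential equations for negative assortative pairing. The slopes of our curve at the origin appear in KW's proof of their Proposition 11. Our comparison lemma adapts classical arguments of Kamke (1932) and Nagumo (1926), and one inequality uses the sign-change criterion of Karlin and Novikoff (1963).

\subsection{Outline}
Section 2 describes the model, Section 3 states the results, and Section 4 lists what remains open. Proofs are in the appendix.

\section{Model}

\textbf{Voters.} Types have distribution $F$ on $[\ul s,\ol s]$, where $\ul s<0<\ol s$, with a smooth, strictly positive density $f$. A type-$s$ voter supports the designer if her standard normal taste shock is at most $s-r$. The aggregate shock $r$ is centered normal with standard deviation $1/\gamma$. After affine normalizations, the densities and distribution functions of the shocks are
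\[
q(x)=e^{-x^2/2},\qquad u(x)=\int_0^xq,\qquad g(r)=q(\gamma r),\qquad G(r)=\int_0^rg .
\]

\textbf{Designer's Problem.} A district is a distribution $P$ of types. It is won when $r$ is below its \emph{threshold} $r^*(P)$, defined by $\int u(s-r^*(P))\,dP(s)=0$. A plan is a distribution $\mathcal H$ over districts with $\int P\,d\mathcal H=F$, and the designer maximizes $\int G(r^*(P))\,d\mathcal H$. The districts of a plan are the elements of its support. By compactness and continuity, optimal plans exist, and limits of optimal plans as $\gamma$ varies are optimal.

\textbf{Forms of Districting.} Type $s$ is \emph{segregated} if $\delta_s$ is a district. A plan is \emph{pack-and-pair} if there is a segregated type $r^b$ such that districts with threshold $r\le r^b$ contain one type, while those with threshold $r>r^b$ contain a \emph{lower type} $s_1(r)<r^b$ and an \emph{upper type} $s_2(r)>r$, with $s_1$ nonincreasing and $s_2$ nondecreasing. Such a plan is
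\begin{itemize}
\item \emph{PMP} if every segregated type is weakly above every lower type;
\item \emph{POP} if every segregated type other than $r^b$ is weakly below every lower type;
\item \emph{Y-districting} if all thresholds in a neighborhood of $r^b$ occur, and $s_1,s_2$ are twice differentiable just above $r^b$ and tend to $r^b$ as $r\downarrow r^b$.
\end{itemize}

We use the following known results. Part 1 is Theorem 1 of Kolotilin, Corrao, and Wolitzky (2023); see also KW's Lemma 1. Part 2 is KW's Propositions 6 and 7, and part 3 is their Proposition 11.

\begin{lemma}\label{l:known}
\begin{enumerate}
\item There are a continuous function $p$ and a bounded function $\lambda$ with
\[p(s)\ge\varphi(s,r):=G(r)+\lambda(r)u(s-r)\quad\text{for all }s,r\in[\ul s,\ol s]\]
such that, for each district $P$ of an optimal plan and $r=r^*(P)$, equality holds on the support of $P$ and $\lambda(r)=g(r)/\int q(s-r)\,dP$. If $P$ is non-degenerate, then $\lambda'(r)$ exists and $\partial_r\varphi(s,r)=0$ on the support of $P$.
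\item Each district of an optimal plan has at most two types. If no two-type district has a lower threshold than a one-type district, the plan is pack-and-pair.
\item If Y-districting is optimal, then $1<\gamma\le\gamma^*$.
\end{enumerate}
\end{lemma}

\section{General Analysis}

\subsection{Arbitrary Electorates}
We begin with two results that need no symmetry.

\begin{proposition}\label{p:pmp}
If $\gamma\le1$, every optimal plan is PMP. Conversely, if $F$ is symmetric about $0$ and $\gamma>1$, no optimal plan is PMP.
\end{proposition}

When $\gamma\le1$, a district that can profitably absorb one opponent can profitably absorb every more extreme one. This is why extreme opponents are paired first.

\begin{proposition}\label{p:pop}
Let $\gamma\ge2$, $1\le M\le(\gamma^2-1)/3$, and $\delta=5/(\gamma^2-4)\in(0,\infty]$. If $f(s)\le Mf(s')$ for all types with $-\delta<s<s'<(1+M)\delta$, every optimal plan is POP.
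\end{proposition}

With $M=2$, the condition holds for any $F$ once $\gamma$ is large. For example, let $F$ be a truncation of the centered normal distribution with standard deviation $0.63$, which is KW's national estimate. Then the condition holds for all $\gamma\ge5$. The lowest state-level estimate of $\gamma$ in KW (2023) is $5.63$.

\subsection{When Is Y-Districting Optimal?}
Now let $F$ be symmetric on $[-L,L]$. Call it \emph{single-peaked} if $f$ is nonincreasing on $[0,L]$, and \emph{bell-shaped} if $f/q$ is nonincreasing there. Symmetric truncations of centered normal distributions with standard deviation at most $1$ are bell-shaped. Our main result is the following converse to Lemma \ref{l:known}(3).

\begin{proposition}\label{p:Y}
\begin{enumerate}
\item If $F$ is bell-shaped, then Y-districting is optimal if and only if $1<\gamma\le\gamma^*$, and in this range every optimal plan is Y-districting.
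\item If $F$ is single-peaked and $1<\gamma\le\sqrt2$, every optimal plan is Y-districting.
\item If $F$ is bell-shaped, there is $\varepsilon>0$ such that, for $\gamma\in(\gamma^*,\gamma^*+\varepsilon)$, no optimal plan is PMP, POP, or Y-districting.
\end{enumerate}
\end{proposition}

In parts 1 and 2, the proof identifies the plan near $r^b=0$. The lower type $s_1(r)$ maximizes $(G(r)-G(s))/u(r-s)$ over $s<r$, and neither member of the pair depends on $F$. The share of type-$s$ voters who are paired tends to $(\gamma^2-1)^2/3$ as $s\uparrow0$.

\subsection{Uniform Electorates}
KW's computations take $F$ uniform on $[-1,1]$.

\begin{proposition}\label{p:unif}
Let $F$ be uniform on $[-L,L]$.
\begin{enumerate}
\item There is $\varepsilon=\varepsilon(L)>0$ such that every optimal plan is POP for all $\gamma>\gamma^*-\varepsilon$.
\item For each $\gamma\in(1,\gamma^*)$ there is $L^*(\gamma)\in(0,\infty]$ such that every optimal plan is Y-districting if $L<L^*(\gamma)$, and none is if $L>L^*(\gamma)$. Moreover, $L^*(\gamma)=\infty$ for $\gamma\le\sqrt2$, and $L^*(\gamma)\to0$ as $\gamma\uparrow\gamma^*$.
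\end{enumerate}
\end{proposition}

Thus, for every uniform electorate, (C1) and (C3) are true, while (C2) fails at the top of its range.

\section{Conclusion}

With normal shocks, the boundary $\gamma=1$ is exact for all symmetric electorates. The boundary $\gamma^*$ is exact for Y-districting in bell-shaped electorates, but what happens near it depends on the shape of the electorate.

Our classification is not complete. For uniform types and $\sqrt2<\gamma<\gamma^*$, we do not compute $L^*(\gamma)$, and we do not prove that the optimal plan is POP for all $L>L^*(\gamma)$. For bell-shaped types, we do not locate the value of $\gamma$ at which POP begins. Non-normal shocks also remain open.

\section*{References}
{\small
Cox, A. and R. Holden (2011): ``Reconsidering Racial and Partisan Gerrymandering,'' \emph{University of Chicago Law Review}, 78.

Friedman, J. and R. Holden (2008): ``Optimal Gerrymandering: Sometimes Pack, but Never Crack,'' \emph{American Economic Review}, 98.

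Gul, F. and W. Pesendorfer (2010): ``Strategic Redistricting,'' \emph{American Economic Review}, 100.

Kamke, E. (1932): ``Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen II,'' \emph{Acta Mathematica}, 58.

Karlin, S. and A. Novikoff (1963): ``Generalized Convex Inequalities,'' \emph{Pacific Journal of Mathematics}, 13.

Kolotilin, A., R. Corrao, and A. Wolitzky (2023): ``Persuasion and Matching: Optimal Productive Transport,'' arXiv:2311.02889.

Kolotilin, A. and A. Wolitzky (2023, 2026): ``The Economics of Partisan Gerrymandering,'' arXiv:2304.09381; revised in \emph{Econometrica}, 94, 71--103.

Nagumo, M. (1926): ``Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung,'' \emph{Japanese Journal of Mathematics}, 3.

Owen, G. and B. Grofman (1988): ``Optimal Partisan Gerrymandering,'' \emph{Political Geography Quarterly}, 7.
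}

\appendix
\section*{Appendix: Proofs}

\section{Paths of Paired Districts}

Write $\Gamma=\gamma^2$. Extend $f$ to a positive continuous function on $\mathbb R$, keeping it constant or bell-shaped where relevant. Describe a district with threshold $r$ and types $-a<b$ by $x=r+a>0$ and $y=b-r>0$. Define $v,\psi,N,S$ by
\begin{gather*}
e^{-v}=\frac{q(x)u(y)+q(y)u(x)}{u(x)+u(y)},\qquad \psi=\frac{q(y)-q(x)}{u(x)+u(y)},\\
N=\int_{-a}^bu(r-s)f(s)\,ds,\qquad S=\int_{-a}^bq(r-s)f(s)\,ds,
\end{gather*}
and abbreviate
\begin{gather*}
\xi=\frac{x^2}2,\quad z=\frac{x^2-y^2}2,\quad t=\frac yx,\quad n=\frac{1+t}2,\quad \omega=\frac{u(y)}{u(x)},\\
\sigma=\omega e^{-z},\quad \mu=\frac\psi x,\quad \tau=\frac v\xi,\quad \eta=\frac{1-\tau}2 .
\end{gather*}
Then $e^{-v}=q(x)+\psi u(x)=q(y)-\psi u(y)$. Since $\psi$ is the mean of a standard normal variable truncated to $[-y,x]$, we have $-t<\mu<1$ and $\psi_x>0>\psi_y$. At fixed $r$, we have $N_x>0>N_y$ and
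\begin{equation}\label{e:v}
v_x=\frac{x\sigma(1-\mu)}{1+\sigma}>0,\qquad v_y=\frac{x(t+\mu)}{1+\sigma}>0 .
\end{equation}
Hence $(x,y)$ is a $C^1$ function of $(r,N,v)$, with $\partial\psi/\partial N>0$. Also, of two districts with the same $r$, one with larger $N$ and larger $v$ has larger $x$. As $y$ goes from $0$ to $x$, $\tau$ goes from $0$ to $1$.

\begin{lemma}\label{l:ineq}
Always $v\le xy/2$, that is, $\tau\le t$. If $y<x$, then:
\begin{enumerate}
\item $\sigma<t<\omega\le te^{z/3}$, $\ \mu<\eta$, and $t\frac{1-\omega}{1+\omega}<\mu<\frac{1-\omega}{1+\omega}$;
\item $\sqrt{\omega\sigma}\le(\tau-t^2)/(1-\tau)\le\tau$;
\item $\Delta:=\frac{1-t}2-\mu$ satisfies $0\le\Delta(1+1/\omega)\le n^2(1/t-1/\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log(u(x)/x)=\log\int_0^1e^{-\xi\theta^2}d\theta$ is decreasing and convex in $\xi$, with initial slope $-1/3$. This gives the first chain in part 1. The last chain follows from $q(y)-q(x)=\int_y^xsq(s)\,ds$. With $h=\xi-v\in(0,\xi)$,
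\[
\frac{e^h-1}{x\psi}=\frac{u(x)}{xq(x)}=\int_0^1e^{\xi(1-\theta^2)}d\theta>\int_0^1e^{h(1-\theta)}d\theta=\frac{e^h-1}h,
\]
which gives $\mu<\eta$.

Fix $\tau\in(0,1)$ and define $y(x)<x$ by $v=\tau\xi$. By \eqref{e:v},
\begin{equation}\label{e:yx}
\frac{dy}{dx}-\tau=\frac{(\tau-\sigma)(1-\tau-\mu)-\tau(t-\tau)}{t+\mu}.
\end{equation}
This is positive whenever $t\le\tau$. Since $y-\tau x\to0$ as $x\to0$, it follows that $t>\tau$. As $v$ is symmetric in $(x,y)$, we get $v\le xy/2$ everywhere.

For part 2, $h=\log\frac{e^z+\omega}{1+\omega}=\int_0^z(1+\omega e^{-\theta})^{-1}d\theta$. The integrand is concave, so $h\le z/(1+\sqrt{\omega\sigma})$. Now use $h/z=(1-\tau)/(1-t^2)$ and $\tau\le t$.

For part 3, $\Delta\ge0$ because the truncated mean $\psi$ lies below the midpoint of $[-y,x]$. Direct substitution shows that
\[
\frac{u(y)}x\Big[n^2\Big(\frac1t-\frac1\omega\Big)-\Delta\Big(1+\frac1\omega\Big)\Big]=\int_0^1k(\theta)q(x\theta)\,d\theta,
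\]
where $k=(1-t)^3/(4t)$ on $[0,t]$ and $k=\theta-(3+t^2)/4$ on $(t,1]$. The kernel has sign pattern $+,-,+$, and $\int k=\int k\theta^2=0$. The function $q(x\theta)$ is convex in $\theta^2$. Subtracting its chord through the two sign changes of $k$ leaves the integral unchanged and makes the integrand nonnegative.
\end{proof}

A \emph{path} is a continuous map $r\mapsto(x,y)$ of locally bounded variation on an interval, along which $v$ is $C^1$. Primes denote derivatives in $r$, and we put $\lambda=ge^v$. A path is \emph{upper} if
\begin{equation}\label{e:upper}
v'\ge\Gamma r+\psi\quad\text{and}\quad dN-S\,dr=u(x)f(-a)\,da-u(y)f(b)\,db\ge0,
\end{equation}
and \emph{lower} if both inequalities are reversed. The first inequality says $\lambda'\ge\psi\lambda$.

Since $q$ is a strictly concave function of $u$, the function
\[\chi(s)=\lambda\,[q(s-r)-\psi u(s-r)]-g(r)\]
is positive on $I=(-a,b)$ and negative outside $[-a,b]$. For two paths, it follows that
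\begin{align*}
J&:=(\lambda_1-\lambda_2)(S_1-S_2)+(\psi_1\lambda_1-\psi_2\lambda_2)(N_1-N_2)\\
&\phantom{:}=\int(\chi_1-\chi_2)(\mathbf 1_{I_1}-\mathbf 1_{I_2})f\,ds\ge0,
\end{align*}
strictly unless $I_1=I_2$. The product $W=(\lambda_1-\lambda_2)(N_1-N_2)$ satisfies
\begin{equation}\label{e:W}
\begin{split}
dW=J\,dr&+(\lambda_1-\lambda_2)\big[(dN_1-S_1dr)-(dN_2-S_2dr)\big]\\
&+(N_1-N_2)\big[(\lambda_1'-\psi_1\lambda_1)-(\lambda_2'-\psi_2\lambda_2)\big]dr .
\end{split}
\end{equation}

\begin{lemma}\label{l:comp}
Let $\gamma>1$, let path 1 be upper, and let path 2 be lower.
\begin{enumerate}
\item If $v_1>v_2$ and $N_1>N_2$ at some $r$, then these inequalities and $x_1>x_2$ hold at all larger $r$.
\item Suppose both paths are $C^1$, tend to $(0,0)$ as $r\downarrow0$, and have $v_i\ge(1-o(1))\Gamma r^2/2$. Then $v_1\ge v_2$ and $N_1\ge N_2$ for small $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
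By \eqref{e:W}, $W$ is nondecreasing while both of its factors are positive, so neither can reach zero. This proves part 1.

For part 2, scale $f$ so that $f(0)=1$. All small $(N,v)$ with $v>0$ come from small $(x,y)$. As $(r,x,y)\to0$, the Jacobians of $(N,2v)$ and $(S,2\psi)$ with respect to $(x,y)$ are $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, up to factors $1+o(1)$ in each entry. So
\[
\frac{\partial(S,2\psi)}{\partial(N,2v)}=\frac1{x^2+y^2}\left[\begin{pmatrix}x-y&x+y\\x+y&y-x\end{pmatrix}+o(x+y)\right].
\]
The off-diagonal entries are positive. Since $x^2+y^2\ge4v$, the norm is at most $(1+o(1))/\sqrt{2v}$. On the segment joining the two paths in the $(N,v)$-plane, this is at most $(1+o(1))/(\gamma r)\le1/r$.

Thus $d=(N_2-N_1,2v_2-2v_1)$ satisfies $d'\le Ad$, where $A$ has positive off-diagonal entries and $\|A\|\le1/r$. Its positive part obeys $(|d_+|^2)'\le2d_+\cdot Ad_+\le2|d_+|^2/r$, so $|d_+|/r$ is nonincreasing. But $d_+=o(r)$, because $S_i,\psi_i\to0$. Hence $d_+=0$.
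\end{proof}

Next, consider a $C^1$ path with $\lambda'=\psi\lambda$. Put
\begin{equation}\label{e:zeta}
\zeta=\log\frac{g(a)}{\lambda q(x)},\qquad c=\frac{\Gamma a-x}x,\qquad\text{so that}\qquad\zeta'=x(1-\mu-ca').
\end{equation}
Where $\zeta=0$, we have $\xi-v=\Gamma x(x-2r)/2$. Together with \eqref{e:v}, this gives
\begin{gather}
c=\frac{\Gamma-1-\tau}2,\qquad\frac{\Gamma r}x=c+\tau,\label{e:c}\\
\sigma(1-\mu)a'+(t+\mu)b'=K:=(1+\sigma)(c+\tau+2\mu)+t-\sigma.\label{e:K}
\end{gather}
We will need the sign of
\[
\Phi:=cK-\sigma(1-\mu)^2-(1-\mu)(t+\mu)/\omega .
\]

\section{The Y-Path}

In this section $\gamma>1$. Define
\[\Lambda(r,x)=\frac{G(r)-G(r-x)}{u(x)}.\]
This is the $q$-weighted average over $[0,x]$ of $\ell(\theta)=g(r-\theta)/q(\theta)$. For $r>0$, $\ell$ is strictly log-concave, initially increasing, and tends to $0$. So $\Lambda(r,\cdot)$ strictly increases up to a point $x_Y(r)$ and then strictly decreases. This point is the unique solution of $\Lambda=\ell$. There $\ell'<0$, so $x_Y$ is analytic and $x_Y(r)>r$. Let $\lambda_Y(r)$ be the maximum, and let $v_Y=\log(\lambda_Y/g)>0$.

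Put $Z(h,A)=\log\int_0^1e^{h\theta+A\theta(1-\theta)}d\theta$. With $h=\Gamma x(x-2r)/2$, the equation $\Lambda=\ell$ becomes
\begin{equation}\label{e:Z}
Z(h,\Gamma\xi)=\log\frac{u(x)}{xq(x)}=Z(\xi,\xi)=Z(0,4\xi),
\end{equation}
and then $v_Y=\xi-h$. For each $x$ there is one solution $h<\xi$, and hence one $r>0$. So $x_Y$ is an increasing bijection of $(0,\infty)$. Since $Z$ is convex and increasing in $h$, the solution $h$ is concave in $\Gamma$. It equals $\xi$ at $\Gamma=1$ and $0$ at $\Gamma=4$. Therefore, with $\tau_0=(\Gamma-1)/3$,
\begin{equation}\label{e:tau0}
v_Y\le\tau_0\xi\ \text{ if }\Gamma\le4,\qquad v_Y\ge\tau_0\xi\ \text{ if }\Gamma\ge4 .
\end{equation}

For $\Gamma<4$, define $y_Y<x_Y$ by $v(x_Y,y_Y)=v_Y$. We call $(x_Y,y_Y)$ the \emph{Y-path}. On it $\zeta=0$, and the envelope theorem gives $\lambda_Y'=(g(r)-g(a))/u(x)=\psi\lambda_Y$. So \eqref{e:c} and \eqref{e:K} hold, $a'=(1-\mu)/c$, and $c\ge\tau_0\ge\tau$. Concavity of $u$ gives $\lambda_Y\ge\Lambda(r,2r)\ge1$, and hence $\gamma a\le x$. It follows that
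\begin{equation}\label{e:low}
v_Y\ge\Gamma r^2/2\ge(\gamma-1)^2\xi .
\end{equation}
The excess supply of opponents along the Y-path is
\[E(r)=N_Y'-S_Y=u(x)f(-a)a'-u(y)f(b)b'.\]

\begin{lemma}\label{l:Ypath}
Let $1<\gamma<2$.
\begin{enumerate}
\item $E>0$ near $0$ if $\gamma<\gamma^*$, or if $\gamma=\gamma^*$ and $F$ is bell-shaped.
\item $b_Y$ is strictly increasing near $0$, and on all of $(0,\infty)$ if $\gamma\ge\sqrt2$.
\item If $f$ is constant and $\gamma\ge\gamma^*$, then $E<0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} Up to cubic terms, $Z=h/2+A/6+h^2/24+A^2/360$. Also $\tau=t-t(1-t)^2x^2/12+O(x^4)$. By the implicit function theorem, $h$ and $t$ are analytic in $x^2$ near $0$. With $\rho=\tau_0(1-\tau_0)$, \eqref{e:Z} gives $h=(1-\tau_0)\xi+\frac2{15}\rho\xi^2+O(\xi^3)$. Hence
\[
a=\frac{1+\tau_0}\Gamma x+\frac{\rho}{30\Gamma}x^3+O(x^5),\qquad y=\tau_0x+\frac{\rho(1-5\tau_0)}{60}x^3+O(x^5).
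\]
Since $b=x-a+y$, we get $b'/a'\to\Gamma-1$ and
\[
\frac{u(y)f(b)b'}{u(x)f(-a)a'}\to\frac{(\Gamma-1)^2}3 .
\]
The limit is below $1$ if $\gamma<\gamma^*$. If $\gamma=\gamma^*$, then $\tau_0=1/\sqrt3$. The signs of the cubic terms give $b'/a'\le\Gamma-1$ and $t\le\tau_0$ for small $x$, so $\omega\le\tau_0e^{x^2/9+O(x^4)}$. For bell-shaped $F$, $f(b)/f(-a)\le q(b)/q(a)=e^{-x^2/3+O(x^4)}$. So the ratio is again below $1$ for small $x$.

\emph{Part 2.} The claim near $0$ follows from the expansion. For $\Gamma\ge2$, by \eqref{e:K} it suffices to show $cK>\sigma$. We use Lemma \ref{l:ineq}. If $\omega\ge1/2$, then $\sigma\le2\tau^2\le c(c+\tau)<cK$. If $\omega<1/2$, then $\mu>\tau/3$. Since $c\ge1/3$, $c+\tau\ge(1+\tau)/2$, and $\sigma\le\tau$,
\[
\frac{cK}{1+\sigma}>\frac{3+7\tau}{18}>\frac\tau{1+\tau}\ge\frac\sigma{1+\sigma}.
\]

\emph{Part 3.} By \eqref{e:K}, $(t+\mu)(b'-a'/\omega)=\Phi/c$, so we must show $\Phi>0$. We know that $c\ge\max\{\tau,(\sqrt3-\tau)/2\}$ and, by \eqref{e:low}, that $t\ge\tau>0.42$.

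Hold $t,\omega,\sigma,\mu$ fixed and view $\Phi$ as a function of $(c,\tau)$. It increases in $c$, so lower $c$ to this maximum. Along the line $c=(\sqrt3-\tau)/2$, we have $2\,d\Phi/d\tau=c(1+\sigma)-K<0$. So if $\tau<1/\sqrt3$, raise $\tau$ along this line to $\min\{t,1/\sqrt3\}$. The first inequality of Lemma \ref{l:ineq}(2) is preserved. This leaves the two cases below.

Put $d=t-\tau\ge0$. Substitute $1-\mu=n+\Delta$ and $t+\mu=n-\Delta$, drop the term $\Delta^2(1/\omega-\sigma)\ge0$, and apply Lemma \ref{l:ineq}(3). The result is
\begin{equation}\label{e:Phi}
\Phi\ge2nc+c(c-d)-\frac{n^2}t-\sigma\big[n^2-c(c-d)\big]+\Delta B,
\end{equation}
where $B=1+1/\omega-2c-2\sigma(c+n)$ and $0\le\Delta\le(1-t)/2$.

\emph{Case 1: $c=\tau\in[1/\sqrt3,t]$.} Let $i=c/\omega<1$, $X=2d/(1-c)$, and $A=(1-c)(1+3c)/4$. Lemma \ref{l:ineq}(2) gives $\sqrt{\omega\sigma}\le c(1-X)$, so $X<1$ and $\sigma\le ci(1-X)^2$. Moreover,
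\[
n^2-c(c-d)=A(1+X)+\frac{d^2}4\le A(1+X)^2,\qquad 2(c+n)\le(1+3c)(1+X).
\]
So $\sigma[n^2-c(c-d)]\le ciA$ and $B\ge1+i/c-2c-ci(1+3c)$. Also $2nc+c(c-d)=c+2c^2$ and $n^2/t\le(1+c)^2/(4c)$. Thus \eqref{e:Phi} yields
\[
\Phi\ge\frac{(1+c)(3c^2-1)(1+c-4\Delta)}{4c}+(1-i)\Big[cA+\Delta\Big(c(1+3c)-\frac1c\Big)\Big].
\]
The first term is nonnegative, as $\Delta\le(1-c)/2$. Since $c(1+3c)>3/2$ and $1/c<7/4$, the square bracket exceeds $(1-c)(3/8-1/8)>0$.

\emph{Case 2: $\tau=t\in(0.42,1/\sqrt3)$ and $c=(\sqrt3-t)/2$.} Let $i=t/\omega\in(t,1)$. Then $\sigma\le ti$, $n>c$, and $2(c+n)=1+\sqrt3$. Now \eqref{e:Phi} yields
\[
\Phi\ge\frac{(1+t)(1-\sqrt3t)\big((2+\sqrt3)t-1\big)}{4t}+(1-i)\,t(n^2-c^2)+\Delta B,
\]
and the first two terms are positive. Also $B\ge1-\sqrt3+t+i\big(1/t-(1+\sqrt3)t\big)$. This bound is affine in $i$. At $i=1$ it equals $(1+t)(1-\sqrt3t)/t>0$. At $i=t$ it equals $2-\sqrt3+t-(1+\sqrt3)t^2$, which is positive if $t\le1/2$ and exceeds $-0.1$ otherwise. So $B>0$ if $t\le1/2$. If $t>1/2$, then $\Delta B\ge-0.05(1-i)$, while $t(n^2-c^2)>0.09$. Either way, $\Phi>0$.
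\end{proof}

\section{The Structure of Optimal Plans}

Fix an optimal plan, and let $T$ be the set of thresholds of its two-type districts. By Lemma \ref{l:known}, $p\ge G$, and $p=G$ and $\lambda=g$ at segregated types. On $T$, we have $\lambda=ge^v>g$ and $\lambda'=\psi\lambda$.

For $r>s$, the function $\varphi_0(s,r)=G(r)-g(r)u(r-s)$ has derivative
\[\partial_r\varphi_0=g(r)u(r-s)\,[\psi(r-s,0)+\Gamma r].\]
The bracket is increasing, so $\varphi_0(s,\cdot)$ is strictly quasi-convex. If $s$ is the lower type at $r\in T$, then $\varphi_0(s,r)>p(s)\ge\varphi_0(s,s)$. Hence $\varphi_0(s,r')>p(s)$ for all $r'>r$, and no such $r'$ is segregated. So the plan is pack-and-pair.

Thresholds map the compact set of districts continuously and injectively, so $T\cup\{r^b\}$ is compact and $s_1,s_2$ are continuous on $T$. As $f>0$, upper types are dense in $(r^b,\ol s]$, and any open interval of types below $r^b$ that contains no lower type is segregated. The voters in $(s_1(r),s_2(r))$ exactly fill a set of districts with thresholds below $r$, so
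\begin{equation}\label{e:N}
N>0\quad\text{on }T .
\end{equation}
For $r\in T$, let
\[D(r)=p(s_1(r))-G(s_1(r))=u(x)\,[\Lambda(r,x)-\lambda(r)]\ge0 .\]
Call $r$ a \emph{contact} if $D(r)=0$. If $r$ is not a contact, $s_1(r)$ is not segregated.

On any interval in $T$, $s_1$ and $s_2$ are strictly monotone, because $F$ has no atoms. A district uses its lower and upper types in the ratio $u(y):u(x)$, and upper types are never segregated. So on such an interval the plan is an upper path. Away from contacts, both conditions in \eqref{e:upper} are equalities, so $(N,v)$ and hence $(x,y)$ are $C^1$. If $\gamma>1$ and $r>0$, then $\lambda\le\lambda_Y$, strictly away from contacts.

\begin{lemma}\label{l:str}
Let $\gamma>1$.
\begin{enumerate}
\item $0\le r^b=\inf T$; $\ p>G$ at types in $[-r^b,r^b)$; and $s_1,s_2\to r^b$ as $r\downarrow r^b$.
\item Let $r\in T$, $s<r$, and $p(s)=G(s)$. If $s<s_1(r)$, then $r-s>x_Y(r)$. If $s>s_1(r)$, then $r-s<x_Y(r)$.
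\item If $r$ is a contact and $x(r)=x_Y(\hat r)$ with $\hat r\le r$, then $v(r)\ge v_Y(\hat r)$.
\item If $r<r'$ are adjacent points of $T$, both are contacts. If also $\gamma<2$, then $b_Y$ is not strictly increasing on $[r,r']$.
\item If $\gamma<2$, then at a contact $r$ in the interior of $T$ the plan meets the Y-path and $E(r)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} For $r\le0$ we have $\Lambda(r,x)<g(r)$, so $T\subset(0,\infty)$. For $-r\le s<r$,
\[\varphi_0(s,r)-G(s)\ge g(r)\,[r-s-u(r-s)]>0.\]
So at most one nonnegative type is segregated, $T$ is nonempty, and $p>G$ on $[-r^b,r^b)$. Density of upper types gives $\inf T=r^b$ and $s_2\to r^b$. If $r^b>0$, lower types are dense just below $r^b$, so $s_1\to r^b$. If $r^b=0$ and $a\to a_0>0$, then $g<\lambda\le\Lambda$ gives $1\le\Lambda(0,a_0)$, which is false.

\emph{Part 2.} We have $\Lambda(r,r-s)\le\lambda(r)\le\Lambda(r,r-s_1(r))$, and $\Lambda(r,\cdot)$ is strictly single-peaked.

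\emph{Part 3.} At a contact, $e^v=\Lambda(r,x)/g(r)=\int_0^xe^{\Gamma r\theta-\Gamma\theta^2/2}d\theta/u(x)$, which increases in $r$ for fixed $x$.

\emph{Part 4.} By density, the two districts share an upper type $b$. Suppose they also share a lower type $s$. For $\rho\in(s,b)$, let $x=\rho-s$, $y=b-\rho$, and $w(\rho)=u(x)/(u(x)+u(y))$. Lemma \ref{l:known} gives $(1-w)p(s)+wp(b)\ge G(\rho)$, with equality at $r$ and $r'$. So $g/w'$ takes the value $p(b)-p(s)$ at least three times. Now $w'=A/(u(x)+u(y))^2$, where $A=q(x)u(y)+q(y)u(x)$ and
\[
A'=yq(y)u(x)-xq(x)u(y),\qquad A''+A>y^2q(y)u(x)+x^2q(x)u(y).
\]
By Cauchy--Schwarz, $(\log A)''>-1$. Since $u(x)+u(y)$ is concave in $\rho$ and $\Gamma>1$, $g/w'$ is strictly log-concave, a contradiction.

So $[s_1(r'),s_1(r)]$ is a non-degenerate interval of segregated types, and $r,r'$ are contacts. By part 2, $x(r)\ge x_Y(r)$ and $x(r')\le x_Y(r')$. The first inequality and $v\le v_Y$ give $b\le b_Y(r)$. Since $x(r')>x(r)$, we have $x(r')=x_Y(\hat r)$ for some $\hat r\in(r,r']$. Part 3 gives $y(r')\ge y_Y(\hat r)$. Hence $b_Y(\hat r)\le b\le b_Y(r)$.

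\emph{Part 5.} Apply part 2 to $s=s_1(r)$ and thresholds tending to $r$ from either side. This gives $x=x_Y$, hence $\lambda=\lambda_Y$ and $y=y_Y$, at $r$. Suppose $E(r)<0$. At $r+\epsilon$, we then have $N-N_Y\ge(|E(r)|-o(1))\epsilon$ and $v-v_Y=o(\epsilon)$. As $\partial\psi/\partial N>0$, it follows that $(v-v_Y)'=\psi-\psi_Y>0$ for small $\epsilon>0$. This contradicts $v\le v_Y$.
\end{proof}

For $\gamma>1$, say that the plan \emph{has a core} if contacts do not accumulate at $r^b$. By Lemma \ref{l:str}(1), this is the case whenever $r^b>0$.

\begin{lemma}\label{l:core}
Let $1<\gamma<2$.
\begin{enumerate}
\item Suppose $E>0$ near $0$. Then the plan is Y-districting if and only if it has no core. In that case it follows the Y-path near $0$, and types just below $0$ are partly segregated and partly paired.
\item Suppose $F$ is symmetric and the plan has a core. Then there is a first contact $r_0$, and $x(r_0)\ge x_Y(r_0)$. The interval $(r^b,r_0)$, which we call the core, lies in $T$, and $|a|<b$ on it.
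\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} Under Y-districting, all thresholds just above $r^b$ are contacts. Conversely, suppose there is no core. Then $r^b=0$. By Lemmas \ref{l:Ypath}(2) and \ref{l:str}(4), $T$ contains an interval $(0,\epsilon)$, on which we may assume $E>0$. Suppose two contacts in this interval have no contact between them. Take the Y-path as path 1 and the plan as path 2. Then $W=0$ at both contacts by Lemma \ref{l:str}(5), while $W'=J+(\lambda_Y-\lambda)E>0$ between them. This is impossible. So all small $r>0$ are contacts, and the plan follows the Y-path. Since $E>0$, paired districts use only part of each lower type near $0$, and the rest is segregated.

\emph{Part 2.} Let $r\in T$ have no contact below it. By Lemma \ref{l:str}(4), $(r^b,r]\subset T$, and the voters in $(-a,b)$ exactly fill districts with positive thresholds. So $\int_{-a}^bu\,dF>0$, and symmetry gives $|a|<b$. If $r=\max T$, then $a<L$, the types below $-a$ are segregated, and $r$ is a contact. So contacts exist, and there is a first one. For the inequality, apply Lemma \ref{l:str}(2) to $s=s_1(r_0)$ and let $r\uparrow r_0$.
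\end{proof}

On a core, the plan is both an upper and a lower path. If $r^b=0$, it also meets the hypothesis of Lemma \ref{l:comp}(2). Indeed, \eqref{e:N} gives $y\le(1+o(1))x$, while $xy/2\sim v\le v_Y=O(r^2)$. So $\psi\ge-o(r)$, and $v'\ge(1-o(1))\Gamma r$.

\section{Proofs for Section 3}

\begin{proof}[Proof of Proposition \ref{p:pmp}]
Let $\gamma\le1$ and $r\in T$, and put $d(s)=\varphi(s,r)-G(s)$. The derivative of $d$ has the sign of $\log\lambda(r)-(s-r)^2/2+\Gamma s^2/2$, which is concave in $s$ and positive at $s=r$. Since $d(s_1(r))\ge0=d(r)$, the derivative is negative somewhere in $(s_1(r),r)$, and hence everywhere below $s_1(r)$. So $p>G$ below $s_1(r)$, and the plan is PMP.

If $\gamma>1$, Lemma \ref{l:str}(1) implies that a PMP plan segregates only $r^b$. Almost all of its districts then have positive thresholds. So $\int u\,dF>0$, and $F$ is not symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pop}]
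Suppose an optimal plan is not POP. Then some segregated type $s\ne r^b$ exceeds a lower type. By Lemma \ref{l:str}(1), $s<0$ and $r=\inf\{\rho\in T:s_1(\rho)<s\}$ belongs to $T$. If $s_1(r)=s$, apply Lemma \ref{l:str}(2) to $s$ and $\rho\downarrow r$. If $s_1(r)<s$, the types in $(s_1(r),s)$ are segregated, and we apply it to them. In both cases, $r$ is a contact with $r<x\le x_Y(r)$.

By Lemma \ref{l:str}(3) and \eqref{e:tau0}, $v\ge(\Gamma-1)\xi/3$. So $t\ge\tau\ge M$. Also, $v$ is below its limit as $y\to\infty$, so
\[
\frac{(\Gamma-4)x^2}6\le v-\xi<\log\Big(1+\frac{u(x)}{u(\infty)}\Big)<x\sqrt{2/\pi}.
\]
Hence $x<\delta$. Let $f_0$ be the infimum of $f$ on $(r,r+Mx)$. By hypothesis $f\le Mf_0$ on $(r-x,r)$. Therefore $N\le f_0\big(M\int_0^xu-\int_0^{Mx}u\big)\le0$, contradicting \eqref{e:N}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Y}]
By Lemmas \ref{l:known}(3), \ref{l:Ypath}(1), and \ref{l:core}(1), parts 1 and 2 follow once we rule out a core.

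\emph{Part 1.} Let $\tau=1/\sqrt3$, and define path 1 by $x=r/(1-\tau)$ and $v=\tau\xi$. By \eqref{e:c} and \eqref{e:tau0},
\[\frac r{x_Y}\le\frac{2(\Gamma-1)}{3\Gamma}\le1-\tau,\]
so $x_1\le x_Y$. We claim that path 1 is upper. First, since $\mu<\eta$,
\[
v'=\frac{\tau x}{1-\tau}=(1+\sqrt3)r+\eta x>\Gamma r+\psi .
\]
Second, $t\ge\tau$ gives $z\le2\xi/3$ and $\sigma\ge\tau(1-2\xi/3)$. By \eqref{e:yx} and integration,
\[
\frac{dy}{dx}\le\tau+\tfrac23(1-\tau)\xi,\qquad\frac t\tau\le1+\tfrac23\tau(1-\tau)\xi .
\]
Here $a=\tau x$ and $b=(1-\tau)x+y\ge x$. Using $\omega\le te^{z/3}$, we get
\[
\omega\,\frac{db}{da}\le\exp\Big(\tfrac23(1-\tau^2)\xi+\tfrac29\xi\Big)=e^{2\xi/3}\le\frac{q(a)}{q(b)}\le\frac{f(-a)}{f(b)},
\]
which proves the claim.

Suppose there is a core, and call it path 2. If $r^b>0$, then $v_2,N_2\to0$ at $r^b$, where $v_1,N_1>0$. If $r^b=0$, Lemma \ref{l:comp}(2) gives $v_1\ge v_2$ and $N_1\ge N_2$ near $0$, so $W'\ge J$ there. The paths agree on no interval, because the inequality for $v_1'$ is strict. So $W>0$ near $0$. In both cases Lemma \ref{l:comp}(1) gives $x_2(r_0)<x_1(r_0)\le x_Y(r_0)$, contradicting Lemma \ref{l:core}(2).

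\emph{Part 2.} On a core, $D$ is positive, vanishes at both ends, and satisfies $D'=(g(a)-\lambda q(x))a'$. So $\zeta$ is positive at some point and negative at a later one. Choose a point with $\zeta=0\ge\zeta'$. By \eqref{e:zeta}, $c>0$ and $a'\ge(1-\mu)/c$. By \eqref{e:c} and $\Gamma\le2$, we have $0<c\le\eta$, so $y<x$. Since $|a|<b$, we have $f(b)\le f(-a)$ and hence $b'\ge a'/\omega$. Then \eqref{e:K} gives $\Phi\ge0$.

On the other hand, $a<b$ gives $t>1-2r/x=(1-\tau)/\Gamma\ge\eta$. Therefore
\[
cK\le\eta(1+t-\eta)+2\eta\mu+\sigma\eta(2\mu-\eta)<t+\mu+\sigma\mu^2 .
\]
By Lemma \ref{l:ineq}(1), $\mu<1/2$ and $1-\mu>\omega$. So $\Phi<0$, a contradiction.

\emph{Part 3.} PMP and Y-districting are excluded by Proposition \ref{p:pmp} and Lemma \ref{l:known}(3). Suppose POP is optimal along a sequence $\gamma\downarrow\gamma^*$. Under each of these plans, the measure of districts with negative thresholds is the restriction of $F$ to an interval $[\ul s,\hat s]$. The same holds for a limit plan, which is optimal at $\gamma^*$. But by part 1 and Lemma \ref{l:core}(1), that plan segregates a fraction strictly between $0$ and $1$ of each type just below $0$.
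\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unif}]
Scale $f$ to equal $1$. For $\sqrt2\le\gamma<2$, $T$ is an interval by Lemmas \ref{l:Ypath}(2) and \ref{l:str}(4). If there is no interior contact, then no type in $(s_1(\max T),r^b)$ is segregated, and the plan is POP.

\emph{Part 1.} For $\gamma\ge2$, use Proposition \ref{p:pop} with $M=1$. For $\gamma^*\le\gamma<2$, Lemmas \ref{l:Ypath}(3) and \ref{l:str}(5) exclude interior contacts, so the plan is POP and has a core. Moreover, $r^b>0$. Otherwise, apply Lemma \ref{l:comp}(2) with the core as the upper path and the Y-path as the lower path, using \eqref{e:low}. This gives $v\ge v_Y$ near $0$, whereas $v<v_Y$ on a core.

Now suppose there are optimal plans that are not POP along a sequence $\gamma_k\uparrow\gamma^*$. They have interior contacts $r_k\le L$ with $E(r_k)\ge0$. Since $E$ is continuous in $(r,\gamma)$ and negative at $\gamma^*$, we get $r_k\to0$, and so $r_k^b\to0$. Take a limit plan. It is optimal at $\gamma^*$, so it has $r^b>0$ and no threshold in $[0,r^b/2]$. But in the $k$th plan, all types in $(r_k^b,r^b/2)$ are in districts with thresholds in this closed interval. The limit plan must then give it positive mass, a contradiction.

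\emph{Part 2.} By Proposition \ref{p:Y}(2), we may assume $\sqrt2<\gamma<\gamma^*$. Suppose an optimal plan for $L$ is not Y-districting, and call its core $(r^b,r_0)$ path 2. Set $\lambda_2=g$ and $N_2=0$ on $(0,r^b]$. Let path 1 be any upper path that follows the Y-path near $0$. Then, on their common domain,
\begin{equation}\label{e:ord}
\lambda_1>\lambda_2\quad\text{and}\quad N_1>N_2 .
\end{equation}
Indeed, this is clear on $(0,r^b]$. If $r^b=0$, then near $0$ we have $\lambda_1=\lambda_Y>\lambda_2$, and $W$ increases strictly from $0$. Lemma \ref{l:comp}(1) does the rest.

If $L$ is small, the Y-path itself is upper on $(0,L]$. Then $x_2(r_0)<x_Y(r_0)$, contradicting Lemma \ref{l:core}(2). So every optimal plan is Y-districting for small $L$.

Next, suppose Y-districting is optimal for some $L'\ge L$, and take that plan as path 1. Let $r=\min\{r_0,\max T_1\}$. We claim that $a_1(r)>a_2(r_0)$. If $r=r_0$, this follows from \eqref{e:ord}. Otherwise it follows from $b_1(r)=L'\ge b_2(r_0)$ and
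\[
N_1(r)>N_2(r)\ge\int_{-a_2(r_0)}^{b_2(r_0)}u(r-s)\,ds,
\]
where the last inequality holds because the added voters fill districts with thresholds above $r$.

Put $s=-a_1(r)$ and $\varphi_i(s,\rho)=G(\rho)-\lambda_i(\rho)u(\rho-s)$. Since $r_0-s>x_2(r_0)\ge x_Y(r_0)$ and $r_0$ is a contact, $\varphi_2(s,r_0)<G(s)$. On the core, $\partial_\rho\varphi_2(s,\rho)=-\chi_2(s)>0$. On $(0,r^b]$, $\varphi_2$ equals the quasi-convex function $\varphi_0$, and $\varphi_0(s,s)=G(s)$. Hence $\varphi_2(s,r)\le G(s)\le\varphi_1(s,r)$. This gives $\lambda_1(r)\le\lambda_2(r)$, contradicting \eqref{e:ord}.

So no optimal plan is Y-districting for any $L'\ge L$, which establishes the threshold $L^*(\gamma)>0$. Since a POP plan is not Y-districting, part 1 implies that $L^*(\gamma)\to0$ as $\gamma\uparrow\gamma^*$.
\end{proof}

\end{document}
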